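\documentclass[letterpaper,11pt]{article}

\usepackage[hmargin=1in, vmargin=1in]{geometry}
\usepackage{parskip}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{xspace}
\usepackage{booktabs}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\OPT}{\ensuremath{\mathrm{OPT}}\xspace}
\newcommand{\MTF}{\ensuremath{\mathrm{MTF}}\xspace}
\newcommand{\DMTF}{\ensuremath{\mathrm{DMTF}}\xspace}
\newcommand{\COPY}{\ensuremath{\mathrm{Copy}}\xspace}
\newcommand{\REV}[1]{\operatorname{rev}(#1)}

\title{Counting Inversions is Enough for Comparing Merges\\ in Distributed List Accessing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
When $p$ processes share a Move-to-Front list, the cost of serving their
requests depends on how the scheduler merges their request sequences. Boyar,
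Ellen, and Larsen proved that any two merges are within a factor $2p^2-p$ of
each other in cost, up to an additive constant, and that this factor is best
possible. We give a short, self-contained proof of their theorem. Its
difficult part becomes a single count of inversions, and the additive constant
disappears.

One further count shows that, for $p\geq 2$, the factor remains $2p^2-p$ when
the second merge is served by an optimal offline algorithm. This closes the
gap between $2p^2-p$ and $4p^2-2p$ in their fully adversarial scheduler model.
\end{abstract}

\section{Introduction}

Our goal is a simple explanation of how much a scheduler can change the cost
of a shared self-adjusting list. The worst-case factor was determined by
Boyar, Ellen, and Larsen~\cite{BEL18}, by a long combinatorial argument. We
show that it follows from an elementary potential function.

\subsection{List Accessing and Competitive Analysis}

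In List Accessing, a list of $\ell$ items is subject to a sequence of
requests. A request costs the current position of the requested item, which
may then be moved forward free of charge. Any other exchange of two adjacent
items costs one. Move-to-Front (\MTF) makes the requested item first and does
nothing else. Sleator and Tarjan~\cite{ST85} proved that its cost is at most
twice that of an optimal offline algorithm, \OPT. Their potential function
counts the pairs of items that the two algorithms order differently.

\subsection{Earlier Work on Merges}

In the distributed problem of~\cite{BEL18}, there are $p$ processes, and
process $i$ has a request sequence $\sigma_i$. A \emph{merge} of
$\sigma_1,\ldots,\sigma_p$ is a sequence consisting of all their requests, in
which the requests of each process keep their order. In the \emph{fully
adversarial scheduler} model, a distributed version of \MTF, called \DMTF,
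serves one merge, while \OPT serves another.

The main technical result of~\cite{BEL18} is stated in terms of the
\emph{total distance} $d$ of a sequence, which equals the cost of \MTF except
on the first request to each item. It says that any two merges of the same $p$
sequences satisfy
\[ d(M_1)\leq(2p^2-p)\,d(M_2)+c, \]
where $c$ depends only on $p$ and $\ell$~\cite[Theorem~15]{BEL18}, and that
the factor is tight for long lists~\cite[Theorem~6]{BEL18}.

The proof of this upper bound, the only one we know of, takes eight lemmas. It
renames items to make the sequences disjoint and compares each merge to the
concatenation of the sequences, losing a factor $p$ in one direction and
$2p-1$ in the other. Nearly all the work goes into the factor $2p-1$. For each
pair of processes, two algorithms partition the requests, two injections
relate the extra cost of the merge to products of sizes of parts, and an
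extremal result on permutations bounds these products.

Distances are also known as stack distances~\cite{MGST70}, and their behavior
under interleaving has been modeled in order to predict the performance of
shared caches; see, for instance,~\cite{DC09}.

\subsection{Results}

We prove the theorem of Boyar, Ellen, and Larsen, with $c=0$, in
Section~\ref{sec:ratio}. The upper bound is the chain
\[
\MTF(M_1)\;\leq\;(2p-1)\sum_{i=1}^p\MTF(\sigma_i)\;\leq\;(2p-1)\,p\cdot\MTF(M_2).
\]
The new idea is in the first inequality, Lemma~\ref{lem:merge}. We give each
process its own copies of the items, label each copy by its position among the
copies of that process, and count the inversions among the labels. This treats
all processes at once and needs no partitions, injections, or extremal
permutations.

The other ingredients are not new. The split into factors $2p-1$ and $p$, the
use of a separate name for an item in each process, and the lower bound
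construction come from~\cite{BEL18}. Using inversions as a potential is due to
Sleator and Tarjan~\cite{ST85}. The second inequality follows from the
pairwise accounting of Bentley and McGeoch~\cite{BM85}, together with a remark
on deleting letters that is also used by Lu, Ren, and
Liu~\cite[Lemma~E.4]{LRL26}. Everything we use is proved below.

Section~\ref{sec:opt}, which is not needed for the main theorem, shows that
$\MTF(M_2)$ can be replaced by $\OPT(M_2)$ in the chain when $p\geq2$. This
settles the competitive ratio of \DMTF at the two levels of interleaving
in~\cite{BEL18} that do not depend on an implementation; see
Table~\ref{table:summary}.

\begin{table}[ht]
\begin{center}
\begin{tabular}{lcc}
\toprule
Level & Bounds in~\cite{BEL18} & This paper \\
\midrule
Operation & $[2p^2-p,\,4p^2-2p]$ & $2p^2-p$ \\[1ex]
Item access & $[2p^2-p,\,4p^2-2p]$ & $2p^2-p$ \\
\bottomrule
\end{tabular}
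\end{center}
\caption{The fully adversarial ratio of \DMTF to \OPT, for $p\geq2$ and $\ell\to\infty$.}
\label{table:summary}
\end{table}

\section{\MTF and Distances}
\label{sec:distance}

All algorithms start from the same list, $L_0$, and $\MTF(I)$ and $\OPT(I)$
denote their costs on a sequence $I$. Each request in a merge is marked with
the process it comes from.

Following~\cite{BEL18}, the first request to an item has \emph{distance}
$\ell$. The distance of a later request to $x$ is the number of distinct
items, including $x$, requested from the previous request to $x$ up to this
one. The \emph{total distance} $d(I)$ is the sum of the distances of all
requests in $I$. It does not depend on $L_0$.

\begin{lemma}
\label{lem:distance}
Suppose $I$ requests $k$ distinct items, and let
$\delta_k=\sum_{j=1}^k(\ell-j)$. Then
\[ \MTF(I)\leq d(I)\leq\MTF(I)+\delta_k. \]
The second inequality is an equality if $L_0$ begins with these $k$ items in
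the order of their first requests.
\end{lemma}

\begin{proof}
Once $x$ has been requested, the items ahead of it are those requested since
the last request to $x$. Thus, cost and distance agree except on first
requests. The $j$th first request has distance $\ell$ and cost between $j$ and
$\ell$, since the $j-1$ items already requested are ahead of it. For the
special choice of $L_0$, its cost is exactly $j$.
\end{proof}

\section{The Ratio Between Two Merges}
\label{sec:ratio}

\subsection{Lower Bound}

For completeness, we include the construction of~\cite{BEL18}, arranged so
that all processes have the same sequence. As in their proof, we take $\ell$
to be a multiple of $p$. For other lengths, one uses only
$p\lfloor\ell/p\rfloor$ of the items, and the ratio still tends to $2p^2-p$ as
$\ell\to\infty$.

\begin{theorem}
\label{thm:lower}
Let $p$ divide $\ell$. For each $s\geq p$, there are $p$ request sequences
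with merges $M_1$ and $M_2$ such that, as $s\to\infty$, we have
$d(M_2)\to\infty$ and
\[ \frac{d(M_1)}{d(M_2)}\;\to\;2p^2-p-\frac{4(p^4-p^3)}{\ell+2p^2-p}. \]
\end{theorem}

\begin{proof}
Let $m=\ell/p$. Split the items into sequences $A_1,\ldots,A_p$ of length $m$,
and set $A_{h+p}=A_h$. Let the \emph{block} $B_h$ consist of $s$ repetitions
of $A_h$ followed by its reverse, $\REV{A_h}$. Each of these $2s$ sequences of
length $m$ is a \emph{pass}. Every process gets the sequence
$\sigma=B_1B_2\cdots B_s$. In any pass that is not first in its block, the
$j$th request has distance $j$ in $\sigma$. Below, constants in $O(s)$ depend
on $p$ and $\ell$.

In $M_2$, each request of $\sigma$ is made by all $p$ processes in a row. The
first of these has the same distance as in $\sigma$, and the others have
distance $1$. There are $2s^2$ passes in $\sigma$, of which $s$ are first in
their blocks, so
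\[ d(M_2)=2s^2\sum_{j=1}^m(j+p-1)+O(s)=s^2m(m+2p-1)+O(s). \]

In $M_1$, each process $i$ begins by running its first $i-1$ blocks. In phase
$h$, for $h=1,\ldots,s-p+1$, process $i$ runs $B_{h+i-1}$, and the processes
take turns in a fixed order, one pass at a time. The leftover blocks come
last. The $p$ blocks in a phase use disjoint sets of items, so all the other
$\ell-m$ items are requested between two consecutive passes of such a block.
Hence, in all but $O(s)$ of the $2ps^2$ passes, the $j$th request has distance
$\ell-m+j$, and
\[ d(M_1)=2ps^2\sum_{j=1}^m(\ell-m+j)+O(s)=ps^2m(2\ell-m+1)+O(s). \]
The ratio tends to
\[ \frac{p(2\ell-m+1)}{m+2p-1}=\frac{(2p^2-p)\ell+p^2}{\ell+2p^2-p}
=2p^2-p-\frac{4(p^4-p^3)}{\ell+2p^2-p}. \qedhere \]
\end{proof}

\subsection{Upper Bound}

\subsubsection{The Idea}

Imagine that the $p$ processes run \MTF on private lists, and that these lists
are interleaved into one. If the interleaving were perfectly even, an item in
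position $r$ of its private list would be in position at most $pr$ of the
combined list. Any excess over $pr$ is witnessed by pairs that are out of
order, and moving the item to the front repairs those pairs. The move also
shifts $r-1$ items in one private list by one place, and each shift puts at
most $p-1$ pairs out of order. The amortized cost is therefore at most
$pr+(p-1)r$.

\subsubsection{The Proof}

Fix a merge $M$ of $\sigma_1,\ldots,\sigma_p$. Form a list $L$ of $p\ell$
\emph{copies} by replacing each item $x$ in $L_0$ with $x^1,\ldots,x^p$. The
copy $x^i$ belongs to process $i$. We serve $M$ on $L$ as follows: when
process $i$ requests $x$, we pay the position of $x^i$ in $L$ and move $x^i$
to the front. Let $\COPY(M)$ be the total cost. The \emph{rank} of a copy is
its current position among the copies of its own process.

The following two properties hold initially and are preserved by every move.
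\begin{itemize}
\item[(a)] Keeping only the foremost copy of each item gives the current list
of \MTF on $M$. In particular, the position of any copy of $x$ in $L$ is at
least the position of $x$ in that list.
\item[(b)] Keeping only the copies of process $i$ gives the current list of
\MTF on $\sigma_i$. In particular, the ranks of the copies at the times they
are requested sum to $\sum_i\MTF(\sigma_i)$.
\end{itemize}

\begin{lemma}
\label{lem:merge}
For any merge $M$ of $\sigma_1,\ldots,\sigma_p$,
\[ \MTF(M)\leq\COPY(M)\leq(2p-1)\sum_{i=1}^p\MTF(\sigma_i). \]
\end{lemma}

\begin{proof}
The first inequality follows from (a). For the second, call a pair of copies
an \emph{inversion} if the one that comes first in $L$ has strictly larger
rank. Let $\Phi$ be the number of inversions. Initially, the ranks along $L$
are $1,\ldots,1,2,\ldots,2,\ldots,\ell,\ldots,\ell$, so $\Phi=0$.

Consider a request to a copy $u$ with position $q$ and rank $r$. Exactly $pr$
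copies have rank at most $r$, so at least $q-pr$ of the first $q$ copies in
$L$ have larger rank, and each of these forms an inversion with $u$. After the
move, $u$ is first and has rank $1$, so it is in no inversion.

The other copies keep their relative order. Their ranks are unchanged, except
that the $r-1$ copies of the same process that were ahead of $u$ each go up by
one. A copy going from rank $k$ to rank $k+1$ can form new inversions only
with the $p-1$ copies of rank $k$ belonging to other processes. Thus,
$\Delta\Phi\leq-(q-pr)+(p-1)(r-1)$, which gives
\[ q+\Delta\Phi\leq(2p-1)r. \]
Summing over all requests and using (b) and $\Phi\geq0$ gives the result.
\end{proof}

\begin{lemma}
\label{lem:subsequence}
If $I$ is a subsequence of $M$, then $\MTF(I)\leq\MTF(M)$.
\end{lemma}

\begin{proof}
A request costs one plus the number of items that the requested item passes on
its way to the front. So $\MTF(I)$ is $|I|$ plus, for each pair of items, the
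number of times the pair changes order. If $x$ precedes $y$ in $L_0$, this
number is the number of changes of letter in the word consisting of $x$
followed by the requests in $I$ to $x$ and $y$. The word for $I$ is obtained
from the word for $M$ by deleting letters, which cannot increase the number of
changes. Also, $|I|\leq|M|$.
\end{proof}

\begin{theorem}
\label{thm:upper}
Let $M_1$ and $M_2$ be merges of the same $p$ request sequences. Then
\[ \MTF(M_1)\leq(2p^2-p)\,\MTF(M_2)
\qquad\text{and}\qquad
d(M_1)\leq(2p^2-p)\,d(M_2). \]
\end{theorem}

\begin{proof}
Each $\sigma_i$ is a subsequence of $M_2$, so Lemmas~\ref{lem:merge}
and~\ref{lem:subsequence} give
\[ \MTF(M_1)\leq(2p-1)\sum_{i=1}^p\MTF(\sigma_i)\leq(2p-1)\,p\cdot\MTF(M_2). \]
The two merges request the same $k$ items. Since distances do not depend on
$L_0$, we may let $L_0$ begin with these items in the order of their first
requests in $M_2$. By Lemma~\ref{lem:distance},
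\[ d(M_1)\leq\MTF(M_1)+\delta_k\leq(2p^2-p)\bigl(\MTF(M_2)+\delta_k\bigr)
=(2p^2-p)\,d(M_2). \qedhere \]
\end{proof}

\section{Comparing to \OPT{} -- Fully Adversarial}
\label{sec:opt}

In~\cite{BEL18}, the comparison to \OPT is made by multiplying $2p^2-p$ by the
competitive ratio of \MTF. We show that these two losses do not accumulate.
The next lemma is the argument of Sleator and Tarjan~\cite{ST85}, applied to
$p$ online lists at once.

\begin{lemma}
\label{lem:opt}
If $p\geq2$ and $M$ is a merge of $\sigma_1,\ldots,\sigma_p$, then
$\sum_{i=1}^p\MTF(\sigma_i)\leq p\cdot\OPT(M)$.
\end{lemma}

\begin{proof}
While \OPT serves $M$, let \MTF serve the requests of each process $i$ on a
separate list $L_i$. Let $\Psi$ be the number of pairs of items ordered
differently by $L_i$ and \OPT's list, summed over $i$. Initially, $\Psi=0$. A
paid exchange by \OPT costs $1$ and increases $\Psi$ by at most $p$.

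Suppose process $i$ requests $x$, which has position $r$ in $L_i$ and position
$k$ in \OPT's list. Let $b\leq k-1$ be the number of items ahead of $x$ in
both. Moving $x$ to the front of $L_i$ changes $\Psi$ by $b-(r-1-b)$. Next,
\OPT moves $x$ past at most $k-1$ items for free. Each item passed removes a
disagreement with $L_i$ and adds at most one with each of the other $p-1$
lists. Since $p\geq2$, this increases $\Psi$ by at most $(p-2)(k-1)$. In
total,
\[ r+\Delta\Psi\leq2b+1+(p-2)(k-1)\leq p(k-1)+1\leq pk. \]
Summing over all requests and paid exchanges, and using $\Psi\geq0$, gives the
result.
\end{proof}

We now make the two levels of interleaving from~\cite{BEL18} explicit. At the
\emph{operation level}, requests are served one at a time, so
$\DMTF(M)=\MTF(M)$. At the \emph{item access level}, processes searching for
the same item concurrently all find it in the same place. That is, $M$ is cut
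into groups, each consisting of consecutive requests to one item by distinct
processes. Every request in a group pays the position the item had before the
group, and the item then moves to the front. The operation level is the case
where all groups have size one.

\begin{theorem}
\label{thm:opt}
Let $p\geq2$, and let $M_1$ and $M_2$ be merges of the same $p$ request
sequences. At both the operation level and the item access level,
\[ \DMTF(M_1)\leq(2p^2-p)\,\OPT(M_2). \]
At neither level does a smaller factor hold for all $\ell$, even with an
additive constant depending on $p$ and $\ell$.
\end{theorem}

\begin{proof}
Consider a group of requests to $x$ in $M_1$. Just before it, \DMTF has the
same list as \MTF on $M_1$. Let $k$ be the position of $x$ in this list. By
(a), every copy of $x$ has position at least $k$ in $L$. The requests in the
group are to distinct copies, and moving one copy to the front never brings
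another copy forward. So each of them costs at least $k$ on $L$, and hence
$\DMTF(M_1)\leq\COPY(M_1)$. The upper bound now follows from
Lemmas~\ref{lem:merge} and~\ref{lem:opt}.

For the lower bound, take the merges from Theorem~\ref{thm:lower}, with groups
of size one. By Lemma~\ref{lem:distance}, $\DMTF(M_1)\geq d(M_1)-\delta_\ell$
and $\OPT(M_2)\leq\MTF(M_2)\leq d(M_2)$. Let $s$, and then $\ell$, tend to
infinity.
\end{proof}

\section{Concluding Remarks}

The factor $2p^2-p$ comes from two separate facts. Sharing a list costs at
most $2p-1$ times as much as keeping private lists, and private lists cost at
most $p$ times as much as a shared list. For $p\geq2$, the second fact holds
even if the shared list is managed offline. In the worst case, lack of
knowledge of the future therefore adds nothing to the loss caused by the
scheduler.

The bounds match only in the limit of long lists, and we have not determined
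the exact ratio for a fixed $\ell$. It would also be interesting to know
whether comparing a shared structure to private ones gives tight bounds for
other self-adjusting data structures.

\begin{thebibliography}{9}

\bibitem{BM85}
J.~L. Bentley and C.~C. McGeoch.
Amortized analyses of self-organizing sequential search heuristics.
\emph{Communications of the ACM}, 28(4):404--411, 1985.

\bibitem{BEL18}
J.~Boyar, F.~Ellen, and K.~S. Larsen.
The scheduler is very powerful in competitive analysis of distributed list
accessing. arXiv:1807.06820, 2018.

\bibitem{DC09}
C.~Ding and T.~Chilimbi.
A composable model for analyzing locality of multi-threaded programs.
Technical report, Microsoft Research, 2009.

\bibitem{LRL26}
T.~Lu, R.~Ren, and S.~Liu.
List update with per-page maximum delay. arXiv:2611.13750, 2026.

\bibitem{MGST70}
R.~L. Mattson, J.~Gecsei, D.~R. Slutz, and I.~L. Traiger.
Evaluation techniques for storage hierarchies.
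\emph{IBM Systems Journal}, 9(2):78--117, 1970.

\bibitem{ST85}
D.~D. Sleator and R.~E. Tarjan.
Amortized efficiency of list update and paging rules.
\emph{Communications of the ACM}, 28(2):202--208, 1985.

\end{thebibliography}

\end{document}
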